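\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dimh}{\dim_\mathrm{H}}
\newcommand{\dimf}{\dim_\mathrm{F}}
\DeclareMathOperator{\spt}{spt}

\title[Fourier dimension of restricted $(d,k)$-sets]{On the Fourier dimension of restricted $(d,k)$-sets: sharpness and bounds beyond scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $(d,k,\Gamma)$-set is a subset of $\R^d$ which contains a $k$-dimensional unit ball in each orientation from $\Gamma$. Fraser, Harris and Kroon bounded the Fourier dimension of such compact sets below by $\min\{2\beta,d\}$, where $\beta$ is a scaling exponent of $\Gamma$. We strengthen their theorem using projections. We show that no better bound depends on $\beta$ alone, and in particular that the least Fourier dimension of a compact $(d,k)$-set is $\min\{2k,d\}$. Their bound is exact for every $\Gamma$ when $k=1$ or $\beta<1$. However, for each $\beta>1$ and all large $d$, there is a family of hyperplane orientations with exponent $\beta$ which forces Fourier dimension $d$. We also answer their question about spheres: a compact set containing a sphere of every radius in $(0,1)$ can have Fourier dimension $d-1$.
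\end{abstract}

\maketitle

\section{Restricted $(d,k)$-sets, Fourier dimension, and projections}

A set in $\R^d$ with a unit segment in each direction is called a \emph{Kakeya set}, and is conjectured to have Hausdorff dimension $d$. This was proved by Davies \cite{davies} for $d=2$ and by Wang and Zahl \cite{wangzahl} for $d=3$, and a proof for $d=4$ has been announced \cite{openai}. D.~Oberlin \cite{oberlin} showed that compact planar Kakeya sets even have Fourier dimension $2$.

Fraser, Harris and Kroon \cite{fhk} extended Oberlin's result as follows. Fix $1\le k<d$ and write $n=d-k$ throughout. For $V$ in the Grassmannian $G(d,k)$, let $P_V$ be the orthogonal projection onto $V$ and $B_V$ the closed unit ball of $V$. We use the metric $\|P_V-P_W\|$. Given $\Gamma\subseteq G(d,k)$, a \emph{$(d,k,\Gamma)$-set} is a set containing a translate of $B_V$ for each $V\in\Gamma$. When $\Gamma=G(d,k)$ it is called a \emph{$(d,k)$-set}. A compact $(d,k,\Gamma)$-set is also a $(d,k,\overline\Gamma)$-set, so we always take $\Gamma$ to be compact and non-empty. One says that $\Gamma$ is \emph{$\beta$-scaling} if it carries a probability measure $\gamma$ with
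\[
\gamma(S_{\xi,\eta})\lesssim\eta^\beta,\qquad S_{\xi,\eta}=\{V:|P_V\xi|<\eta|\xi|\},
\]
for all $\xi\neq0$ and $\eta>0$. Here $A\lesssim B$ means $A\le CB$ for a constant $C$. We say that a measure $\mu$ has \emph{decay} $\sigma$ if $\hat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\dd\mu(x)$ satisfies $|\hat\mu(\xi)|\lesssim|\xi|^{-\sigma}$. The \emph{Fourier dimension} $\dimf E$ of a compact set $E\subseteq\R^d$ is the supremum of those $s\le d$ for which some probability measure on $E$ has decay $s/2$. The main result of \cite{fhk} states that if $\Gamma$ is $\beta$-scaling, then every compact $(d,k,\Gamma)$-set $E$ satisfies
\begin{equation}\label{old}
\dimf E\ge\min\{2\beta,d\},
\end{equation}
and has positive Lebesgue measure if $\beta>d/2$. (Cubes are used there instead of balls, which only changes the sets by a dilation.)

Later work showed that \eqref{old} is sharp in some cases with $k=1$. Fraser \cite{product} found Kakeya sets of Fourier dimension $2$ in every $\R^d$, $d\ge3$, and Fraser and Yang \cite{fraseryang} gave sharp examples with restricted directions in the plane. See \cite{finite} for finite fields. Concerning measure, Li \cite{li} proved that $E$ has positive measure when $2k>d$ and $\dimh\Gamma>k(n-1)+1$, extending results of Falconer \cite{falconer80} and Oberlin \cite{oberlin07}. Positive measure by itself says nothing about Fourier dimension \cite{eps}. We know of no earlier improvement of \eqref{old} for any $\Gamma$, and of no proof that it is sharp for $(d,k)$-sets with $2\le k<d/2$.

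The problem is to determine
\[
D(\Gamma)=\inf\{\dimf E: E\text{ is a compact }(d,k,\Gamma)\text{-set}\}.
\]
Let $\beta(\Gamma)$ be the supremum of those $\beta$ for which $\Gamma$ is $\beta$-scaling. Averaging over unit vectors $\xi$ gives $\beta(\Gamma)\le k$. Also $\beta(\Gamma)\le\dimh\Gamma$, since $S_{\xi,\eta}$ contains the open $\eta$-ball about $V$ whenever $\xi\perp V$. For $k=d-1$, Frostman's lemma gives $\beta(\Gamma)=\dimh\Gamma$. The natural guess is
\begin{equation}\label{guess}
D(\Gamma)=\min\{2\beta(\Gamma),d\}.
\end{equation}
We prove this in several cases and disprove it in general. Our new parameter is
\[
p(\Gamma)=\sup\{\dimh Y: Y\subseteq\R^d\text{ compact},\ P_{V^\perp}Y\text{ has empty interior in }V^\perp\text{ for all }V\in\Gamma\}.
\]
Peres and Schlag \cite{ps} proved that $p(G(d,k))\le2n$; see \cite{hls} for recent progress on that problem.

We often use coordinates $x=(y,z)\in\R^k\times\R^n$. For an $n\times k$ matrix $A$, put $\pi_A(x)=z-Ay$ and $V_A=\ker\pi_A$. For a compact set $\cA\subseteq\R^{nk}$ of matrices, put $\Gamma_\cA=\{V_A:A\in\cA\}$. Note that $\pi_A$ and $P_{V_A^\perp}$ differ by a linear isomorphism.

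\section{Results and applications}

Our main result is a lower bound valid for every $\Gamma$. After stating it, we settle what can be deduced from scaling alone, and then give three applications which go further.

\begin{theorem}\label{main}
Let $E$ be a compact $(d,k,\Gamma)$-set. Then
\[
\dimf E\ge\min\big\{2\max\{\beta(\Gamma),\,d-p(\Gamma)\},\ d\big\}
\]
and $\dimh E\ge\min\{k+\beta(\Gamma),d\}$. If $\beta(\Gamma)>d-k$ or $p(\Gamma)<d$, then $E$ has positive Lebesgue measure.
\end{theorem}

The proof is in Section \ref{sec:main}. The condition $\beta>d/2$ of \cite{fhk} can hold only when $k>d/2$, and then $\beta>d-k$ is strictly weaker. The measure behind the bound $2(d-p(\Gamma))$ is not an average of measures on the balls. It is built by cutting out the holes of $E$, which gives one way of using the positions of the balls, as asked for in \cite[Section 7]{fhk}.

Each conclusion involving $\beta(\Gamma)$ is optimal.

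\begin{theorem}\label{sharp}
Let $1\le k<d$ and $0\le\beta\le k$.
\begin{enumerate}
\item There are a $\beta$-scaling set $\Gamma$ with $\dimh\Gamma=k(d-k-1)+\beta$ and a compact $(d,k,\Gamma)$-set $E$ with $\dimf E=\min\{2\beta,d\}$. For $\beta=k$ one can take $\Gamma=G(d,k)$. Thus the least Fourier dimension of a compact $(d,k)$-set is $\min\{2k,d\}$.
\item If $\beta<k$ and $\eps>0$, there are a $\beta$-scaling set $\Gamma$ and a compact $(d,k,\Gamma)$-set $E$ with $\dimh E\le k+\beta+\eps$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:sharp}. Part (1) also shows that the Fourier dimension bound in terms of $\dimh\Gamma$ in \cite{fhk} is sharp throughout its range. Part (2) shows that for $k>d/2$ the threshold $d-k$ cannot be lowered. Next we consider individual sets $\Gamma$.

\begin{theorem}\label{converse}
Formula \eqref{guess} holds if $\beta(\Gamma)<1$ or $\beta(\Gamma)=k$. In particular, it holds for every $\Gamma$ when $k=1$. Furthermore, if $\dimh\Gamma<n$, then $D(\Gamma)\le2\dimh\Gamma$.
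\end{theorem}

The proof is in Section \ref{sec:converse}. To go beyond \eqref{guess} we need small sets $\Gamma$ for which $p(\Gamma)$ is also small. The next three propositions, proved in Sections \ref{sec:fourier}--\ref{sec:smooth}, supply them. Small sets of directions which preserve the \emph{dimension} of projections were studied in \cite{fs}.

\begin{proposition}\label{fourier}
If $\cA\subseteq\R^{nk}$ is compact and $\dimf\cA>4n$, then $p(\Gamma_\cA)\le2n$.
\end{proposition}

\begin{proposition}\label{random}
If $2n<s<d$ and $t>n(s-n)/(s-2n)$, then there is a compact $\Gamma\subseteq G(d,k)$ with $\dimh\Gamma\le t$ and $p(\Gamma)\le s$.
\end{proposition}

For the third, let $m\ge1$, $q\ge2$ and $d=m(q+1)$. For $u\in[0,1]^q$, let $\theta(u)\in\R^d$ have as its coordinates the monomials
\[
u_1^i\quad(0\le i<2m),\qquad u_1^iu_r\quad(0\le i<m,\ 2\le r\le q).
\]
Then $\Gamma_{m,q}=\{\theta(u)^\perp:u\in[0,1]^q\}$ is a smooth $q$-dimensional family of hyperplanes.

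\begin{proposition}\label{smooth}
We have $p(\Gamma_{m,q})\le2m$.
\end{proposition}

Inserting these estimates into Theorem \ref{main}, with $s=d/2$ in Proposition \ref{random}, gives the following.

\begin{corollary}\label{beyond}
\leavevmode
\begin{enumerate}
\item If $\dimf\cA>4n$, then $D(\Gamma_\cA)\ge\min\{4k-2d,d\}$.
\item If $d>4n$ and $t>n+2n^2/(d-4n)$, then there is $\Gamma\subseteq G(d,k)$ with $\beta(\Gamma)\le\dimh\Gamma\le t$ and $D(\Gamma)=d$.
\item If $q\ge3$, then $D(\Gamma_{m,q})=d$.
\end{enumerate}
\end{corollary}

For example, the three-parameter family $\Gamma_{m,3}$ forces Fourier dimension $4m$ in $\R^{4m}$, while \eqref{old} gives at most $6$. For hyperplanes we may enlarge the set in (2) to obtain $\beta(\Gamma)=\beta$ and $D(\Gamma)=d$ whenever $d\ge5$ and $1+2/(d-4)<\beta\le d-1$. Hence \eqref{guess} fails in every dimension $d\ge6$, and the condition $\beta(\Gamma)<1$ in Theorem \ref{converse} cannot be relaxed to $\beta(\Gamma)<c$ for any constant $c>1$. By (2) and the last part of Theorem \ref{converse}, for fixed $n$ the infimum of $\dimh\Gamma$ over sets with $D(\Gamma)=d$ tends to $n$ as $d\to\infty$.

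Finally, a set containing a sphere of every radius in $(0,1)$ has Hausdorff dimension $d$ by \cite{kw,wolff}. It was asked in \cite[Section 7]{fhk} whether it must have Fourier dimension $d$. In fact, the bound given by a single sphere is best possible.

\begin{theorem}\label{spheres}
For every $d\ge2$ there is a compact set $E\subseteq\R^d$ which contains a sphere of every radius $r\in(0,1)$ and has $\dimf E=d-1$.
\end{theorem}

We prove this in Section \ref{sec:spheres}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

For the assertions involving $\beta(\Gamma)$ we use the measure of \cite{oberlin,fhk}, with one additional estimate. Let $\gamma$ witness that $\Gamma$ is $\beta$-scaling. The set $\{(V,x)\in\Gamma\times E:x+B_V\subseteq E\}$ is compact, so there is a Borel map $V\mapsto x_V$ with $x_V+B_V\subseteq E$. Place a fixed smooth radial probability density on each of these balls, and let $\mu$ be the average with respect to $\gamma$. Then
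\[
|\hat\mu(\xi)|\lesssim w(\xi):=\int(1+|P_V\xi|)^{-d}\dd\gamma(V)\lesssim\sum_{j\ge0}2^{-jd}\gamma(S_{\xi,2^j/|\xi|})\lesssim|\xi|^{-\beta}.
\]
By Fubini's theorem $\int_{|\xi|\le R}w\lesssim R^n$, and so $\int_{R\le|\xi|\le2R}|\hat\mu|^2\lesssim R^{n-\beta}$. Thus $\mu$ has finite $s$-energy for $0<s<\min\{k+\beta,d\}$, and has an $L^2$ density if $\beta>n$. This proves those assertions.

For the assertions involving $p(\Gamma)$ we need two lemmas. Write $\mathcal H^s_\infty$ for Hausdorff content and $\ell(Q)$ for the side length of an axis-parallel cube $Q$.

\begin{lemma}\label{thin}
For $0<s<d$ there is $c>0$ with the following property. If $E$ is closed and $\mathcal H^s_\infty(Q\setminus E)<c\,\ell(Q)^s$ for some open cube $Q$, then $E$ carries an absolutely continuous probability measure with decay $d-s$.
\end{lemma}

\begin{proof}
We may assume $Q=(0,1)^d$. Cover $Q\setminus E$ by balls of radii $2^{-j}$, $j\ge0$, so that the numbers $N_j$ of balls of each radius satisfy $\sum_jN_j2^{-js}\lesssim c$. By mollifying the indicator function of the union of the doubled balls, we obtain smooth functions $0\le\chi_j\le1$ such that $\chi_j=1$ on the balls of radius $2^{-j}$, $|\spt\chi_j|\lesssim N_j2^{-jd}$, and $|\partial^\alpha\chi_j|\le(C2^j)^{|\alpha|}$ for $|\alpha|\le d$.

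Fix a probability density $f_{-1}\in C_c^\infty(Q)$ and put $f_j=f_{j-1}(1-\chi_j)$. Since $\sum_{i\le j}2^i\le2^{j+1}$, the Leibniz rule gives $|\partial^\alpha f_j|\lesssim2^{j|\alpha|}$ for $|\alpha|\le d$, uniformly in $j$. The function $g_j=f_{j-1}-f_j$ is supported in $\spt\chi_j$. Hence $\|g_j\|_1\lesssim N_j2^{-jd}$ and, integrating by parts,
\[
|\hat g_j(\xi)|\lesssim2^{-j(d-s)}\min\{1,(2^j/|\xi|)^d\}.
\]
The limit $f=\lim f_j=f_{-1}-\sum_jg_j$ is non-negative and vanishes off $E$. Also $\int f\ge1-O(c)>0$ if $c$ is small. Summing over $j$ gives $|\hat f(\xi)|\lesssim|\xi|^{-(d-s)}$.
\end{proof}

The second lemma is a form of Falconer's large intersection property \cite{falconer94}. We include a proof.

\begin{lemma}\label{thick}
Let $0<s<d$ and $c>0$. Let $U$ be an open set with $\mathcal H^s_\infty(Q\cap U)\ge c\,\ell(Q)^s$ for every open cube $Q$. Then there is a compact set $Y\subseteq B(0,1/4)$ with $\dimh Y\ge s$ such that $Y\subseteq U+v$ for all $v\in\mathbb Q^d$.
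\end{lemma}

\begin{proof}
List the rational translates of $U$ as $U_1,U_2,\dots$. Let $\nu_0$ be normalised Lebesgue measure on a closed dyadic cube in $B(0,1/4)$, and choose $C_0\ge1$ with $\nu_0(Q)\le C_0\ell(Q)^s$ for all dyadic $Q$. We construct probability measures $\nu_i$ which satisfy the same bound, have density constant on the dyadic cubes of some generation, and have $\spt\nu_i\subseteq U_i\cap\spt\nu_{i-1}$.

Suppose the density of $\nu_{i-1}$ is at most $K$ and is constant on dyadic cubes of side $\rho$. For each such cube $Q$, Frostman's lemma \cite[Theorem 8.8]{mattila} gives a probability measure $\lambda_Q$, compactly supported in $U_i\cap\operatorname{int}Q$, with $\lambda_Q(Q')\le C(\ell(Q')/\rho)^s$ for all dyadic $Q'$. Here $C$ depends only on $c,s,d$. These properties persist when we average $\lambda_Q$ over the dyadic cubes of a sufficiently late generation. After doing so, put $\nu_i=\sum_Q\nu_{i-1}(Q)\lambda_Q$. Cubes of side at least $\rho$ keep their mass. A smaller cube $Q'$ has mass at most $CK\rho^{d-s}\ell(Q')^s$, which is at most $\ell(Q')^s$ if $\rho$ was chosen small enough.

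A weak limit point $\nu$ of $(\nu_i)$ is supported on $Y=\bigcap_i\spt\nu_i$ and satisfies $\nu(B(x,r))\lesssim r^s$. Hence $\dimh Y\ge s$.
\end{proof}

Now let $p(\Gamma)<s<d$ and take $c$ from Lemma \ref{thin}. Suppose the hypothesis of that lemma fails for every cube. Then Lemma \ref{thick} applies to $U=\R^d\setminus E$ and yields a set $Y$. We argue with rational translates as in \cite{mattila04}. Let $V\in\Gamma$, and let $v\in\mathbb Q^d$ satisfy $|x_V+v|<1/2$. A point of $Y$ on the plane $x_V+v+V$ would lie in $x_V+v+B_V\subseteq E+v$, which is impossible. So $P_{V^\perp}Y\subseteq B(0,1/4)$ omits a dense subset of $V^\perp\cap B(0,1/2)$, and has empty interior. This gives $p(\Gamma)\ge s$, a contradiction.

Therefore Lemma \ref{thin} applies, so $E$ has positive measure and $\dimf E\ge\min\{2(d-s),d\}$. Letting $s\to p(\Gamma)$ finishes the proof. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

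In each dimension fix a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on the unit ball and $\hat\Phi$ supported in the unit ball. We use the following standard estimate; compare \cite{mitsis}. Let $L:\R^d\to\R^l$ be linear with $|L^T\tau|\ge|\tau|$ for all $\tau$, and let $\mu$ have decay $\sigma<l$. Then, uniformly in $L$ and $w$,
\begin{equation}\label{slab}
\mu\{x:|Lx-w|\le\delta\}\le\int\Phi\Big(\frac{Lx-w}{\delta}\Big)\dd\mu(x)\lesssim\delta^l\int_{|\tau|\le1/\delta}|\tau|^{-\sigma}\dd\tau\lesssim\delta^\sigma.
\end{equation}
We also note that $\Gamma_\cA$ is $\beta$-scaling if $\cA$ carries a probability measure $\alpha$ with
\begin{equation}\label{rows}
\alpha\{A:|A^T\tau-w|\le\eta\}\lesssim\eta^\beta\qquad(|\tau|=1,\ w\in\R^k,\ \eta>0).
\end{equation}
Indeed, if $\xi=(\zeta,\tau)$ is a unit vector and $V_A\in S_{\xi,\eta}$, then $|\zeta+A^T\tau|\lesssim\eta$, and for small $\eta$ this forces $|\tau|\gtrsim1$.

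\begin{proof}[Proof of (1)]
Write $\beta=j+t$ with $j=\lfloor\beta\rfloor$, and split vectors in $\R^k$ as $y=(y',y'')\in\R^j\times\R^{k-j}$. Let $K\subseteq[-1,1]^{k-j}$ be a compact Ahlfors $t$-regular set, a single point if $t=0$, and put $\Lambda=[-1,1]^j\times K$. Let $\cA$ consist of the matrices with first row in $\Lambda$ and all other entries in $[-1,1]$. Then $\dimh\Gamma_\cA=\beta+k(n-1)$. The natural product measure satisfies \eqref{rows}: choose $l$ with $|\tau_l|\ge n^{-1/2}$ and condition on all rows except row $l$.

We choose the translations by a digit construction of the kind used by Sawyer \cite{sawyer}. Let $\delta_i=2^{-i!}$, and let $[a']_i=\delta_i\lfloor a'/\delta_i\rfloor$ coordinatewise. Let $(c_i)$ be a sequence in $\mathbb Q^j\cap[-1,1]^j$ taking every value infinitely often, and put
\[
b(a')=-\sum_{i\ge2}([a']_i-[a']_{i-1})\cdot c_i.
\]
Let $E$ be the closure of
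\[
\{(y,z):|y|\le1,\ z_1=a\cdot y+b(a')\text{ for some }a\in\Lambda,\ |z_2|,\dots,|z_n|\le k\}.
\]
This is a compact $(d,k,\Gamma_\cA)$-set. If $|y'-c_i|<\delta_i$, then
\[
a'\cdot y'+b(a')=[a']_{i-1}\cdot c_i-\sum_{2\le l<i}([a']_l-[a']_{l-1})\cdot c_l+O(\delta_i).
\]
The main term depends only on $[a']_{i-1}$, and so takes $O(\delta_{i-1}^{-j})$ values. Also $K$ has a $\delta_i$-net of size $O(\delta_i^{-t})$. Hence $E\cap\{|y'-c_i|<\delta_i\}$ is covered by $O(\delta_{i-1}^{-j}\delta_i^{-t})$ sets of the form $\{|Lx-w|\le C\delta_i\}$, where $Lx=(y',z_1-a''\cdot y'')\in\R^{j+1}$.

Suppose a probability measure $\mu$ on $E$ has decay $\sigma>\beta$. We may assume $\sigma<j+1$. By \eqref{slab},
\[
\mu\{|y'-c_i|<\delta_i\}\lesssim\delta_{i-1}^{-j}\delta_i^{\sigma-t}=\delta_i^{\,j+(\sigma-\beta)-j/i}=o(\delta_i^j).
\]
If $j=0$ the left side is $1$, which is absurd. If $j\ge1$, the distribution of $y'$ under $\mu$ has an integrable Fourier transform, because $\sigma>j$. So it has a continuous density, supported in $[-1,1]^j$. The last display shows that this density vanishes at every rational point, which is again absurd. Together with Theorem \ref{main}, this gives $\dimf E=\min\{2\beta,d\}$.

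Finally let $\beta=k$, so that $\cA=[-1,1]^{nk}$. Every $V\in G(d,k)$ lies in $\Gamma_\cA$ after a permutation of coordinates: choose a $k\times k$ minor of largest modulus in a basis matrix and use Cramer's rule. So a union of finitely many disjoint congruent copies of $E$ is a $(d,k)$-set. Multiplication by a smooth cutoff preserves decay. Hence a probability measure on this union with decay greater than $k$ would give one on a single copy, which we have excluded.
\end{proof}

\begin{proof}[Proof of (2)]
We use a random Cantor set, in the spirit of \cite{ss}. Fix $\beta<\beta'<\min\{k,\beta+\eps\}$ and a small $r>0$. Choose $M=\lceil r^{-\beta'}\rceil$ independent uniform matrices $A_1,\dots,A_M\in[-1,1]^{nk}$. For a fixed constant $C$, unit vector $\tau$ and point $w$, the event $|A_i^T\tau-w|\le Cr$ has probability $O(r^k)\le1/M$. So the probability that it occurs for at least $N$ indices is at most $1/N!$. For $N\ge\log(1/r)$ this is smaller than any fixed power of $r$. A union bound over an $r$-net of pairs $(\tau,w)$ gives a choice of matrices with
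\[
\#\{i:|A_i^T\tau-w|\le(1+2d)r\}\le\log(1/r)\qquad\text{for all }|\tau|=1,\ w\in\R^k.
\]
Let $\alpha$ be the law of $A=\sum_{i\ge0}r^iA_{\omega_i}$, with independent uniform digits $\omega_i\in\{1,\dots,M\}$, and let $\cA=\spt\alpha$. If $|A^T\tau-w|\le r^l$ and $i<l$, then $\omega_0,\dots,\omega_{i-1}$ confine $A_{\omega_i}^T\tau$ to a ball of radius $(1+2d)r$. So this event has probability at most $(\log(1/r)/M)^l\le r^{l\beta}$, and \eqref{rows} holds. For each $l$, the set $\cA$ is covered by $M^l$ sets of diameter $O(r^l)$. Therefore $E=\{(y,Ay):|y|\le1,\ A\in\cA\}$ has dimension at most $k+\log M/\log(1/r)\le k+\beta+\eps$.
\end{proof}

\section{Proof of Theorem \ref{converse}}\label{sec:converse}

By Theorem \ref{main} only upper bounds are needed, and the case $\beta(\Gamma)=k$ follows from Theorem \ref{sharp}. For the other assertions take the compact set $E=\bigcup_{V\in\Gamma}B_V$ and a Borel map $x\mapsto V(x)\in\Gamma$ on $E$ with $x\in V(x)$. Let $\mu$ be a probability measure on $E$ with decay $\sigma$, and let $\gamma$ be its image under this map.

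If $V(x)\in S_{\xi,\eta}$, then $|x\cdot\xi|\le\eta|\xi|$. For $\sigma<1$, \eqref{slab} therefore gives $\gamma(S_{\xi,\eta})\lesssim\eta^\sigma$, and so $\sigma\le\beta(\Gamma)$. Since a decay exponent may always be decreased, this shows that $\dimf E\le2\beta(\Gamma)$ if $\beta(\Gamma)<1$.

Similarly, if $\|P_{V(x)}-P_W\|\le r$, then $|P_{W^\perp}x|\le r$. For $\sigma<n$, \eqref{slab} gives $\gamma(B(W,r))\lesssim r^\sigma$, and so $\sigma\le\dimh\Gamma$. Hence $\dimf E\le2\dimh\Gamma$ if $\dimh\Gamma<n$. \qed

\section{Proof of Proposition \ref{fourier}}\label{sec:fourier}

As in \cite{ps}, we look for projections with a continuous density. Fix $s>2n$. Let $\cF$ be the class of measures $\nu$ on the closed unit ball with $\nu(B(x,r))\le r^s$ for all balls. Every compact set $Y$ with $\dimh Y>s$ carries, after a dilation, a non-zero $\nu\in\cF$.

Fix a real even Schwartz function $\phi$ on $\R^n$ such that $\hat\phi$ has compact support and equals $1$ on the unit ball. For dyadic $R\ge1$ put $\phi_R=R^n\phi(R\,\cdot)$ and $v_R=\phi_R*(\pi_A)_\#\nu$. If
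\begin{equation}\label{sum}
\sum_{R\ge2}\|v_R-v_{R/2}\|_\infty<\infty,
\end{equation}
then $(\pi_A)_\#\nu$ has a continuous density, and so $\pi_AY$ has non-empty interior.

Let $h(\tau)=(\hat\phi(\tau)-\hat\phi(2\tau))^2$, which is supported in an annulus. Let $\alpha$ be a probability measure on $\{|A|\le L\}$. The Cauchy--Schwarz inequality on the Fourier side gives
\begin{equation}\label{kernel}
\int\|v_R-v_{R/2}\|_\infty^2\dd\alpha(A)\lesssim R^n\iint K_R(x-x')\dd\nu(x)\dd\nu(x'),
\end{equation}
where
\[
K_R(y,z)=\iint h(\tau/R)e^{2\pi i\tau\cdot(z-Ay)}\dd\tau\dd\alpha(A)=\int h(\tau/R)e^{2\pi i\tau\cdot z}\hat\alpha(\tau y^T)\dd\tau.
\]
If $|z|\ge2L|y|$, then $|z-Ay|\gtrsim|x|$, and the first formula gives
\begin{equation}\label{vertical}
|K_R(x)|\lesssim_NR^n(1+R|x|)^{-N}\qquad\text{for every }N.
\end{equation}
Otherwise $|y|\gtrsim|x|$. If $\alpha$ has decay $b$, the second formula then gives $|K_R(x)|\lesssim R^n(R|x|)^{-b}$. The $b$-energies of the measures in $\cF$ are uniformly bounded when $b<s$. So
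\begin{equation}\label{decay}
\int\|v_R-v_{R/2}\|_\infty^2\dd\alpha(A)\lesssim R^{2n-b}\qquad\text{if $\alpha$ has decay }b<s.
\end{equation}
The constant depends only on $d,s,b,L$ and the decay constant of $\alpha$.

If $\dimf\cA>4n$, we can choose $\alpha$ on $\cA$ with decay $b\in(2n,s)$. Then \eqref{sum} holds for $\alpha$-almost every $A$. Thus $p(\Gamma_\cA)\le s$ for every $s>2n$. \qed

\section{Proof of Proposition \ref{random}}\label{sec:random}

We keep the notation of Section \ref{sec:fourier}. By hypothesis we can choose $\lambda>1$ and $0<\eps<1/2$ with
\begin{equation}\label{param}
(n+11\eps)\lambda\le t,\qquad 2n-s+(s-n)/\lambda\le-4\eps.
\end{equation}
In particular $2n+4\eps<s$. For dyadic $R\ge2$ and $|A|\le1$ put
\[
H_R(\nu,A)=1+\|v_R\|_\infty+\|v_{R/2}\|_\infty,\qquad \omega_R(\nu,A)=\frac{\|v_R-v_{R/2}\|_\infty}{H_R(\nu,A)}\in[0,1).
\]
For $\nu\in\cF$, the value $v_R(w)$ is $O(R^{n+1})$-Lipschitz in $(A,w)$. So $H_R$ and $\omega_R$ are $O(R^{n+1})$-Lipschitz in $A$. Also
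\[
\tfrac12+\|v_R\|_\infty\le\frac{1+\omega_R}{1-\omega_R}\big(\tfrac12+\|v_{R/2}\|_\infty\big).
\]
Hence $\sum_R\omega_R<\infty$ implies that $H_R$ is bounded, and then that \eqref{sum} holds. It therefore suffices to find a probability measure $\alpha$ on $\{|A|\le1\}$ with $\dimh\spt\alpha\le t$ and
\[
[\alpha]:=\sup_{\nu\in\cF}\sup_RR^\eps\int\omega_R(\nu,A)\dd\alpha(A)<\infty.
\]
We first replace $\cF$ by a finite family. This is Maurey's empirical method, as used in compressed sensing \cite{rv}.

\begin{lemma}\label{net}
For all large $R$ there is a family $\mathcal N_R$ of at most $\exp(R^{n+6\eps})$ measures such that, for each $\nu\in\cF$, some $\nu'\in\mathcal N_R$ satisfies $|\omega_R(\nu,A)-\omega_R(\nu',A)|\lesssim R^{-2\eps}$ for all $|A|\le1$.
\end{lemma}

\begin{proof}
Let $N=\lceil R^{n+5\eps}\rceil$. Add a dummy point to make $\nu$ a probability measure, and take $N$ independent samples. Let $\nu'$ give mass $1/N$ to each sample other than the dummy, and define $v'_R$ using $\nu'$.

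Let $T\in\{R,R/2\}$ and $\Phi_T=T^n\Phi(T\,\cdot)$. Since $\Phi_T*(\pi_A)_\#\nu=\Phi_T*v_T$, each ball of radius $1/T$ has $(\pi_A)_\#\nu$-measure $O(R^{-n}H_R)$. So $v'_T(w)$ is an average of $N$ independent variables with mean $v_T(w)$, size $O(R^n)$ and variance $O(R^nH_R)$. By Bernstein's inequality,
\[
\mathbb P\big(|v'_T(w)-v_T(w)|>R^{-2\eps}H_R(\nu,A)\big)\le2\exp(-cNR^{-n-4\eps})\le2\exp(-cR^\eps).
\]
Choose the samples so that none of these events occurs on an $R^{-n-2}$-net of $\{|A|\le1,\ |w|\le3\}$. Then move each sample to a nearest point of $R^{-n-2}\mathbb Z^d$. This rounding, and the passage from the net to arbitrary points, cause errors $O(1/R)$. For $|w|>3$ both functions are $O(1/R)$. Thus $\|v'_T-v_T\|_\infty\lesssim R^{-2\eps}H_R(\nu,A)$ for all $|A|\le1$, which gives the required estimate. There are at most $\exp(O(N\log R))$ possibilities for $\nu'$.
\end{proof}

Fix a smooth probability density $\chi$ supported in the unit ball of $\R^{nk}$, and let $\chi_\delta=\delta^{-nk}\chi(\cdot/\delta)$.

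\begin{lemma}\label{step}
Let $\alpha$ be a smooth probability density compactly supported in $\{|A|<1\}$, and let $\kappa>0$. For all small $\delta>0$ there are $M=\lceil\delta^{-t}\rceil$ points $A_i\in\spt\alpha$ such that $\alpha'=M^{-1}\sum_i\chi_\delta(\cdot-A_i)$ satisfies $[\alpha']\le\max\{1,[\alpha]+\kappa\}$.
\end{lemma}

\begin{proof}
Choose the $A_i$ independently with law $\alpha$. Constants may depend on $\alpha$, but not on $\delta$, $R$ or $\nu$. We treat three ranges of $R$, where $R_0$ is large and independent of $\delta$.

First let $R_0\le R\le\delta^{-\lambda}$, so that $M\ge R^{n+11\eps}$ by \eqref{param}. For fixed $\nu'$, the integral $\int\omega_R(\nu',\cdot)\dd\alpha'$ is an average of $M$ independent variables in $[0,1]$, with mean $\int\omega_R(\nu',\cdot)\dd(\alpha*\chi_\delta)$. By Hoeffding's inequality, the probability that it exceeds its mean by $R^{-2\eps}$, for some $R$ in this range and some $\nu'\in\mathcal N_R$, is at most
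\[
\sum_{R\ge R_0}\exp(R^{n+6\eps}-2R^{n+7\eps})\le\tfrac12.
\]
The measures $\alpha*\chi_\delta$ have decay $2n+4\eps$ uniformly in $\delta$. Outside the exceptional event, Lemma \ref{net} and \eqref{decay} give, for all $\nu\in\cF$,
\[
\int\omega_R(\nu,\cdot)\dd\alpha'\le\int\omega_R(\nu,\cdot)\dd(\alpha*\chi_\delta)+O(R^{-2\eps})\lesssim R^{-2\eps}.
\]
This is at most $R^{-\eps}$ if $R_0$ is large. We now fix $R_0$.

Next let $R<R_0$. The functions $\omega_R(\nu,\cdot)$, $\nu\in\cF$, form a bounded equicontinuous family. By the Arzel\`a--Ascoli theorem and the law of large numbers, with probability tending to $1$ as $\delta\to0$, their integrals against $\alpha$ and $\alpha'$ all differ by at most $\kappa R_0^{-\eps}$.

Finally let $R>\delta^{-\lambda}$. For a unit vector $e\in\R^k$, the probability that $A_ie$ lies in a given ball of radius $3\delta$ is $O(\delta^n)$. Since $M\delta^n\ge\delta^{n-t}$ and $t>n$, Chernoff's inequality and a union bound over a $\delta$-net show that, with probability tending to $1$,
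\begin{equation}\label{spread}
\#\{i:|A_ie-w|\le r\}\lesssim M(r+\delta)^n\qquad(|e|=1,\ w\in\R^n,\ r>0).
\end{equation}
(The case $r=\delta$ implies the others by covering.) The kernel associated with $\alpha'$ is
\[
K_R(y,z)=\frac{R^n}{M}\sum_i\int h(\tau)\hat\chi(R\delta\,\tau y^T)e^{2\pi\sqrt{-1}R\tau\cdot(z-A_iy)}\dd\tau.
\]
Every $\tau$-derivative of the amplitude is $O_N((1+R\delta|y|)^{-N})$. Take $N=n+d$. Integration by parts and \eqref{spread} give
\[
|K_R(y,z)|\lesssim\frac{R^n}{(1+R\delta|y|)^N}\cdot\frac1M\sum_i(1+R|z-A_iy|)^{-N}\lesssim|y|^{-n}(1+R\delta|y|)^{-d}.
\]
Using \eqref{vertical} when $|z|\ge2|y|$, we obtain $|K_R(x)|\lesssim|x|^{-n}(1+R\delta|x|)^{-d}$ for all $x\neq0$. Since $n<s<d$, it follows from \eqref{kernel} and \eqref{param} that
\[
\int\omega_R(\nu,\cdot)^2\dd\alpha'\lesssim R^n(R\delta)^{n-s}\le R^{2n-s+(s-n)/\lambda}\le R^{-4\eps}.
\]
So $\int\omega_R(\nu,\cdot)\dd\alpha'\le R^{-\eps}$ if $\delta$ is small. The three conclusions hold simultaneously with positive probability.
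\end{proof}

Start with any smooth probability density $\alpha_0$ compactly supported in $\{|A|<1\}$. By \eqref{decay}, $[\alpha_0]<\infty$. Apply Lemma \ref{step} repeatedly with $\kappa=2^{-i}$ and $\delta=\delta_i$, where $\delta_{i+1}\le\delta_i/2$ and the $\delta_i$ are so small that the supports stay in $\{|A|<1\}$. This gives measures $\alpha_i$ with $\sup_i[\alpha_i]<\infty$. Since $\omega_R(\nu,\cdot)$ is continuous, any weak limit point $\alpha$ has $[\alpha]<\infty$. For each $i$, its support is covered by $\lceil\delta_i^{-t}\rceil$ closed balls of radius $2\delta_i$. Hence $\dimh\spt\alpha\le t$, and $\Gamma=\Gamma_{\spt\alpha}$ is as required. \qed

\section{Proof of Proposition \ref{smooth}}\label{sec:smooth}

The argument is related to the broad--narrow method of Bourgain and Guth \cite{bg}. Here the narrow part can simply be discarded.

Let $Y$ be compact, and suppose that $Y\cdot\theta(u)$ has empty interior for every $u\in[0,1]^q$. After a dilation, all these sets lie in $[-1,1]$. Take $\phi$ as in Section \ref{sec:fourier} with $n=1$, fix $0<\eps<1/2$, and let $J$ be a large integer. For each $u$, the uniform distribution on $[-2,2]$ is a weak limit of finitely supported probability measures which avoid $Y\cdot\theta(u)$. So one such measure $\lambda_u$ satisfies $1/8\le\lambda_u*\phi_{2^J}\le1$ on $[-1,1]$. The same measure works for all nearby $u$. By compactness we may assume that $u\mapsto\lambda_u$ is Borel with finitely many values, and that the distance from $\spt\lambda_u$ to $Y\cdot\theta(u)$ is bounded below. For Borel $I\subseteq[0,1)$ put
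\[
F_j(I,x)=\int_{I\times[0,1]^{q-1}}(\lambda_u*\phi_{2^j})(x\cdot\theta(u))\dd u,\qquad\Delta_j=F_j-F_{j-1}.
\]
For $x\in Y$ we have
\begin{equation}\label{basic}
|I|/8\le F_J(I,x)\le|I|,\qquad|\Delta_j(I,x)|\lesssim2^j|I|,\qquad\lim_{j\to\infty}\sup_I|F_j(I,x)|=0.
\end{equation}
Implicit constants in this section are independent of $J$ and of the measures $\lambda_u$, and $C$ depends only on $d$.

We begin with a multilinear estimate. Let $R=2^j$, and let $I_1,\dots,I_m$ be intervals at mutual distance at least $\rho\in(0,1]$. Fourier inversion gives
\[
\Pi(x):=\prod_{l=1}^m\Delta_j(I_l,x)=\int g\,e^{2\pi ix\cdot\Xi},\qquad\Xi=\sum_{l=1}^m\tau_l\theta(u^l).
\]
The integral is over the variables $(\tau_l,u^l)_{l\le m}\in\R^d$. Here $|g|\lesssim1$, and $g$ is supported where each $|\tau_l|$ is comparable to $R$ and $u^l\in I_l\times[0,1]^{q-1}$. The Jacobian of $\Xi$ has modulus
\[
\prod_l|\tau_l|^q\prod_{l<l'}|u_1^l-u_1^{l'}|^{q+3}\gtrsim R^{mq}\rho^C.
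\]
To see this, write $x\cdot\theta(u)=P(u_1)+\sum_{r\ge2}u_rQ_r(u_1)$, with $\deg P<2m$ and $\deg Q_r<m$. Apart from the factors $\tau_l$, the transposed derivative of $\Xi$ sends $x$ to the values and gradients of this polynomial at the points $u^l$. This map is block triangular. It has a Vandermonde block for each $Q_r$, and a confluent Vandermonde block for $P$, whose determinant has modulus $\prod_{l<l'}|u_1^l-u_1^{l'}|^4$.

By B\'ezout's theorem, each point has boundedly many preimages under $\Xi$ at which the Jacobian is non-zero. A change of variables and Plancherel's theorem now give
\[
\|\Pi\|_2^2\lesssim\rho^{-C}R^{m-mq}\prod_l|I_l|.
\]
Since $\hat\Pi$ is supported in a ball of radius $O(R)$, we have $\sum_Q\sup_Q|\Pi|^2\lesssim R^d\|\Pi\|_2^2$, where $Q$ runs over dyadic cubes of side $1/R$. As $d+m-mq=2m$, this gives
\begin{equation}\label{count}
\#\{Q:\sup_Q|\Pi|>a\}\lesssim a^{-2}\rho^{-C}R^{2m}\prod_l|I_l|.
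\end{equation}

For $j>J$ put $\rho_j=2^{-\lceil\eps j\rceil}$. Call a dyadic interval $I\subseteq[0,1)$ \emph{$j$-bad} for $x$ if $|I|\le\rho_j$ and $|\Delta_j(I,x)|>2^{-2\eps j}$. By \eqref{basic} this forces $|I|\gtrsim2^{-2j}$, so only $O(j)$ lengths occur. Let $\mathcal B_j(x)$ be the set of dyadic intervals of length $\rho_j$ which contain a $j$-bad interval, and put $Z_j=\{x\in Y:\#\mathcal B_j(x)\ge2m\}$. Each $x\in Z_j$ has $m$ intervals which are $j$-bad and at mutual distance at least $\rho_j$. Summing \eqref{count} over all possible tuples of intervals, we find that $Z_j$ is covered by
\begin{equation}\label{cover}
O\big(j^m2^{j(2m+C\eps)}\big)\quad\text{cubes of side }2^{-j}.
\end{equation}

We claim that $Y\subseteq\bigcup_{j>J}Z_j$ if $J$ is large. Suppose $x\in Y$ lies in no $Z_j$, and drop $x$ from the notation. Put $G_J=[0,1)$ and $G_j=G_{j-1}\setminus\bigcup\mathcal B_j$. Then $G_j$ is a union of dyadic intervals of length $\rho_j$, none of them $j$-bad, and so
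\[
|\Delta_j(G_j)|\le\rho_j^{-1}2^{-2\eps j}\lesssim2^{-\eps j}.
\]
The set $G_{j-1}\setminus G_j$ consists of fewer than $2m$ dyadic intervals $I$ of length $\rho_j$. For $J<i<j$, such an interval lies in $G_i$ and so is not $i$-bad. Using \eqref{basic} and $\min\{a,b\}\le a^{1-\eps}b^\eps$, we get
\[
|F_{j-1}(I)|\lesssim\rho_j+\sum_{J<i<j}\min\{2^{-2\eps i},2^i\rho_j\}\lesssim_\eps\rho_j^\eps.
\]
Now $F_j(G_j)-F_{j-1}(G_{j-1})=\Delta_j(G_j)-F_{j-1}(G_{j-1}\setminus G_j)$. Summing, we obtain
\[
F_j(G_j)\ge\frac18-O_\eps\Big(\sum_{i>J}2^{-\eps^2i}\Big)\ge\frac1{16}\qquad\text{for all }j>J,
\]
provided $J$ is large. This contradicts the last part of \eqref{basic}, and the claim follows.

By the claim and \eqref{cover}, $\mathcal H^s_\infty(Y)\lesssim\sum_{j>J}j^m2^{j(2m+C\eps-s)}$ for all large $J$. Hence $\dimh Y\le2m+C\eps$, and we let $\eps\to0$. \qed

\section{Proof of Theorem \ref{spheres}}\label{sec:spheres}

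We first make a periodic version of the construction in Section \ref{sec:sharp}.

\begin{lemma}\label{periodic}
Let $1/\eps\ge2$ be an integer. There are a $1$-periodic function $b:\R\to\R$ with finitely many values, and a non-negative finite sum $G(u,\lambda)=\sum_lG_l(\lambda)e^{2\pi ilu}$ with smooth coefficients, such that
\[
G_0(\lambda)\lesssim\eps,\qquad G(u+\lambda b(u),\lambda)\ge2\qquad(u\in\R,\ \eps\le|\lambda|\le1).
\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_K$ be an $\eps^2$-net in $\{\eps\le|\lambda|\le1\}$. For $u\in[0,1)$ put $[u]_i=\eps^{2i}\lfloor u/\eps^{2i}\rfloor$ and $b(u)=-\sum_{i=1}^K([u]_i-[u]_{i-1})/\lambda_i$. If $|\lambda-\lambda_i|\le\eps^2$, then $\lambda$ and $[u]_{i-1}$ determine $u+\lambda b(u)$ up to $O(\eps^{2i-1})$. There are $\eps^{-2i+2}$ values of $[u]_{i-1}$. So the set $T_\lambda=\{u+\lambda b(u):u\in\R\}\subseteq\R/\mathbb Z$ is covered by finitely many closed arcs of total length $O(\eps)$. Choose a non-negative trigonometric polynomial with mean $O(\eps)$ which is at least $3$ on $T_\lambda$. Since $b$ is bounded, it is at least $2$ on $T_{\lambda'}$ for all $\lambda'$ near $\lambda$. A finite smooth partition of unity in $\lambda$ gives $G$.
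\end{proof}

Next let $\mu$ be a probability measure with decay $\sigma$, where $(d-1)/2<\sigma\le d/2$. Let $\psi\in C_c^\infty(\R^d\setminus\{0\})$, $T\ge1$ and $g(x)=\psi(x)e^{\pm2\pi iT|x|}$. Applying $T^{-1}(\Delta+4\pi^2T^2)$ to $g$ gives a function of the same form, whose amplitude has each derivative bounded uniformly in $T$. Iterating this and using Plancherel's theorem gives $\|(1+||\xi|-T|)^d\hat g\|_2\lesssim_\psi1$. By Parseval's formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{wave}
\Big|\int g\dd\mu\Big|\le C_\psi\Big(\int\frac{|\hat\mu(\xi)|^2\dd\xi}{(1+||\xi|-T|)^{2d}}\Big)^{1/2}\le C_\psi C_{\mu,\sigma}T^{(d-1)/2-\sigma}.
\end{equation}
The same bound holds for translates of $g$.

Let $E$ be the closure of the union over $r\in(0,1)$ of the spheres with radius $r$ and centre $c(r)e_1$, where
\[
c(r)=\sum_{i\ge1}b_i(N_ir)/N_i.
\]
The terms are chosen inductively. Write $c_i$ for the partial sums, with $c_0=0$ and $N_0=1$, and let $K_i$ be the number of values taken by $c_i$. Choose $\eps_i$ with $K_{i-1}\eps_i^{1/2}\le1/i$, and take $b_i$ and $G^i$ from Lemma \ref{periodic}. Then take $N_i>2N_{i-1}$ large in terms of all the choices so far. In particular we require $\|b_i\|_\infty/N_i\le2^{-i}N_{i-1}^{-2}$, so that $|c-c_i|\le N_i^{-2}$ and $E$ is compact. The other requirements appear below.

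Fix $i$. For each value $a$ of $c_{i-1}$, put $\lambda_a(x)=(x_1-a)/|x-ae_1|$. Choose a smooth function $0\le\chi_a\le1$ which equals $1$ on $\{|x_1-a|\ge3\eps_i,\ |x-ae_1|\le3/2\}$ and is supported in $\{|x_1-a|\ge2\eps_i,\ |x-ae_1|\le2\}$. On its support $|\lambda_a|\ge\eps_i$. Suppose that $x$ lies on the sphere of radius $r$, that $c_{i-1}(r)=a$, and that $|x_1-a|\ge3\eps_i$. Expanding $r=|x-c(r)e_1|$ in powers of $c(r)-a$ gives
\[
N_i|x-ae_1|=N_ir+\lambda_a(x)b_i(N_ir)+O(1/N_i),
\]
with a constant depending only on $\eps_i$ and $b_i$. So, if $N_i$ is large, the continuous function
\[
f_a(x)=\chi_a(x)\,G^i\big(N_i|x-ae_1|,\lambda_a(x)\big)\ge0
\]
is at least $1$ at such points. Hence $E$ lies in the union over $a$ of the closed sets $\{|x_1-a|\le3\eps_i\}$ and $\{f_a\ge1\}$.

Suppose that $E$ carries a measure $\mu$ as in \eqref{wave}. Since $\sigma>1/2$, \eqref{slab} shows that each slab has measure $O(\eps_i^{1/2})$. The zeroth Fourier mode of $G^i$ contributes $O(\eps_i)$ to $\int f_a\dd\mu$, and \eqref{wave} applies to the other modes. Therefore
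\[
1=\mu(E)\lesssim_{\mu,\sigma}K_{i-1}\eps_i^{1/2}+C_iN_i^{(d-1)/2-\sigma},
\]
where $C_i$ is independent of $\mu$ and $\sigma$ and is determined before $N_i$ is chosen. Our last requirement is $\log N_i\ge C_i$. The right side then tends to $0$, which is a contradiction. Thus $\dimf E\le d-1$. Surface measure on one sphere gives the reverse inequality. \qed

\section{Further work and some questions}

We have not found a formula for $D(\Gamma)$ valid for all $\Gamma$ when $k\ge2$. Corollary \ref{beyond} shows that it must involve more than $\beta(\Gamma)$. Our counterexamples to \eqref{guess} have small codimension, and their exponents approach $1$ only as $d\to\infty$. This leaves the following questions.

\begin{ques}
For fixed $d\ge3$, is there a compact $\Gamma\subseteq G(d,d-1)$ with $\dimh\Gamma=1$ and $D(\Gamma)=d$?
\end{ques}

\begin{ques}
Does \eqref{guess} fail for some $\Gamma\subseteq G(d,k)$ whenever $2\le k<d$?
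\end{ques}

\end{document}
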